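\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newcommand{\lmod}[1]{#1\text{-}\mathsf{mod}}
\newcommand{\act}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Drin}{\operatorname{Drin}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\DHA}{{}^{\widehat{H}}_{A}\mathsf{DH}(H)}
\newcommand{\Kref}{K_{\mathrm{ref}}}
\newcommand{\dref}{\delta_{\mathrm{ref}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
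\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[Reflective algebras and Drinfeld doubles]{Reflective centers and quantum $K$-matrices\\ from Drinfeld doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a finite-dimensional quasitriangular Hopf algebra and $A$ an $H$-comodule algebra. Laugwitz, Walton and Yakimov proved that the reflective center of $\lmod{A}$ is isomorphic, as a braided module category, to a category of Doi--Hopf modules and to the category of modules over the reflective algebra $R_H(A)$. We give a short proof by realizing $R_H(A)$ as a subalgebra of $\Drin(H)\otimes A$.

The product, the coactions and the quantum $K$-matrix of $R_H(A)$ are then obtained by restriction. No transmutation theory, coends or braided Hopf algebras are needed. The universal property of $R_H(\Bbbk)$ follows as well, in a form valid for every $A$.
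\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Drinfeld double $\Drin(H)$ of a finite-dimensional Hopf algebra $H$ is quasitriangular, and its modules form the Drinfeld center of $\lmod{H}$. In the presence of a boundary, quasitriangular Hopf algebras give way to quasitriangular comodule algebras \cite{Kolb}, and braided monoidal categories to braided module categories \cite{Brochier}. Laugwitz, Walton and Yakimov \cite{LWY} supplied the two matching constructions:
\begin{enumerate}
\item A module category $\cM$ over a braided monoidal category $\cC$ has a \emph{reflective center} $\cE_\cC(\cM)$.
\item A comodule algebra $A$ over a finite-dimensional quasitriangular Hopf algebra $H$ has a \emph{reflective algebra} $R_H(A)$, built from an $H$-module coalgebra $\hH$.
\end{enumerate}
Their main theorem, \cite[Theorem~B]{LWY}, says that (2) represents (1).

We know of two earlier arguments. The original one first verifies the braided module axioms for $\cE_\cC(\cM)$, and takes the axioms for $\hH$ from Majid's transmutation theory. It then builds functors to and from Doi--Hopf modules, dualizes, transfers the braided structure twice, and reconstructs the coaction on $R_H(A)$ from the result. Schauenburg \cite{Schauenburg} proves a version for more general acting categories. He uses a strengthened universal property of the coend and its structure as a commutative central braided Hopf algebra, and returns to ordinary algebras by bosonization. This leaves a question:
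\begin{enumerate}
\item[(Q)] Can all of these structures be inherited from one ordinary algebra in which their axioms are already known?
\end{enumerate}
We show that they can, and that the algebra is the tensor product $\Drin(H)\otimes A$. The table lists the source of each structure.

\medskip
\begin{center}
{\small
\begin{tabular}{lll}
\hline\\[-.7pc]
To be established: && Inherited from:\\[.2pc]
1. The algebra $R_H(A)$ and the module coalgebra $\hH$ && 1. The product of $\Drin(H)\otimes A$\\
2. The coactions, and the action on the reflective center && 2. The coproduct of $\Drin(H)$\\
3. The quantum $K$-matrix && 3. The $R$-matrices of $H$ and $\Drin(H)$\\[.3pc]
\hline
\end{tabular}}
\end{center}
\medskip

For the next three statements, fix a finite-dimensional quasitriangular Hopf algebra $(H,R)$ over a field $\Bbbk$, and a left $H$-comodule algebra $(A,\delta)$ of any dimension. Let $T\in H\otimes \Drin(H)$ be the $R$-matrix of the double.

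\medskip
\noindent{\bf Theorem A} (Theorem~\ref{thm:embed}){\bf .} {\it The reflective algebra $R_H(A)$ is isomorphic to the subalgebra of $\Drin(H)\otimes A$ generated by $\delta(A)$ and the elements $(\xi\otimes\id)(R_{21}T)\otimes 1$, for $\xi\in H^*$.}
\medskip

Restricting the coproduct of the double to this subalgebra gives the theorem of Laugwitz, Walton and Yakimov, with all of its explicit formulas.

\medskip
\noindent{\bf Theorem B} (Theorem~\ref{thm:main}; \cite[Theorem~B]{LWY}){\bf .} {\it There are isomorphisms of braided left module categories over $\lmod{H}$,}
\[
\cE_{\lmod{H}}(\lmod{A})\;\cong\;\DHA\;\cong\;\lmod{R_H(A)}.
\]

The same restriction proves \cite[Corollary~C, Theorem~D, Proposition~E]{LWY}. These are contained in the next statement.

\medskip
\noindent{\bf Corollary C} (Corollary~\ref{cor:coact}){\bf .} {\it The algebra $R_H(A)$ is a left $\Drin(H)$-comodule algebra and a quasitriangular left $H$-comodule algebra. It is initial among quasitriangular left $H$-comodule algebras equipped with a comodule algebra map from $A$.}
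\medskip

The proofs occupy Sections~\ref{sec:elements}--\ref{sec:main}. Beyond elementary Hopf algebra identities, their one outside input is the existence of the Drinfeld double. No result of \cite{LWY} is used. The central computation is the single display \eqref{eq:key}.

Several ingredients have appeared before. Majid \cite{MajidDoubles} found that the double of a quasitriangular Hopf algebra projects onto it and is a semidirect product. Nill \cite{Nill} expresses this decomposition through monodromy matrices, of which $R_{21}T$ is one. This is in substance the case $A=H$ of Theorem~A. The link between \eqref{K2} below and the product of the braided dual of $H$ is due to Donin, Kulish and Mudrov \cite[Section~5]{DKM}; see \cite{BBJ} for a categorical form. Schauenburg \cite{Schauenburg} observed that unital reflections are automatically invertible. Sugitani \cite{Sugitani}, starting from the results of \cite{LWY}, realizes a quotient of $R_H(A)$ as a cotensor product inside $H\otimes A$. Our contribution is the faithful realization for arbitrary $A$, and its use as the proof of Theorem~B.

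Finally, Section~\ref{sec:beyond}, which is not needed for the results above, treats the statements that make sense without a double.

\medskip
\noindent{\bf Proposition D} (Propositions~\ref{prop:general} and~\ref{prop:infinite}){\bf .} {\it Every reflective center $\cE_\cC(\cM)$ is a $\cZ(\cC)$-module category and a braided $\cC$-module category. The first isomorphism of Theorem~B also holds for infinite-dimensional $H$.}
\medskip

The first sentence is \cite[Theorem~A(a,c)]{LWY}. We do not revisit the finiteness and semisimplicity statements of \cite[Theorem~A(b)]{LWY}, which play no part in Theorem~B.

\section{Preliminaries on Drinfeld doubles and reflective centers}\label{sec:prelim}

We fix notation in Section~\ref{sec:notation} and recall the double in Section~\ref{sec:double}. The objects named in Theorem~B are defined in Section~\ref{sec:defs}.

\subsection{Standing notation and hypotheses}\label{sec:notation}
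We use sumless Sweedler notation and leg notation.
\begin{itemize}
\item $\Bbbk$ is any field and $\otimes=\otimes_\Bbbk$. Modules are left modules of any dimension.
\item $H$ is a quasitriangular Hopf algebra. Until Section~\ref{sec:beyond} it is finite-dimensional, with dual bases $\{h_d\}$ of $H$ and $\{\xi_d\}$ of $H^*$.
\item $R=\sum_i s_i\otimes t_i$ is its $R$-matrix. Thus $R$ is invertible, and for $h\in H$,
\begin{equation}\label{eq:R}
(\Delta\otimes\id)R=R_{13}R_{23},\qquad(\id\otimes\Delta)R=R_{13}R_{12},\qquad R\Delta(h)=\Delta^{\op}(h)R.
\end{equation}
Flipping the last identity gives
\begin{equation}\label{eq:flip}
R_{21}\Delta^{\op}(h)=\Delta(h)R_{21}.
\end{equation}
Moreover, $(\varepsilon\otimes\id)R=(\id\otimes\varepsilon)R=1$ and $R^{-1}=(S\otimes\id)R$, and the antipode $S$ is bijective \cite[Section~2.1]{Majid}.
\item $\lmod{H}$ has the braiding $c_{X,Y}(x\otimes y)=\sum_i t_iy\otimes s_ix$.
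\item $A$ is a left $H$-comodule algebra, with coaction $\delta(a)=a_{[-1]}\otimes a_{[0]}$. Then $\lmod{H}$ acts on $\lmod{A}$ by $X\act M=X\otimes M$, on which $a$ acts as $\delta(a)$.
\item For an algebra $Q$ and $K\in H\otimes Q$, the \emph{coefficients} of $K$ are the elements $K[\xi]:=(\xi\otimes\id)K$ of $Q$, for $\xi\in H^*$.
\end{itemize}

\subsection{Drinfeld doubles}\label{sec:double}
We use Drinfeld's construction in the following form; see \cite[Section~13]{Drinfeld} or \cite[Chapter~IX]{Kassel}. There is a Hopf algebra $D=\Drin(H)$ containing $H$ as a Hopf subalgebra, and an invertible element $T=\sum_d h_d\otimes\tau_d\in H\otimes D$, such that the products $h_e\tau_d$ form a basis of $D$ and, for $h\in H$,
\begin{equation}\label{eq:T}
(\Delta\otimes\id)T=T_{13}T_{23},\qquad(\id\otimes\Delta)T=T_{13}T_{12},\qquad T\Delta(h)=\Delta^{\op}(h)T.
\end{equation}
The basis is often written in the opposite order, and the antipode of $D$ passes between the two. In the conventions of \cite{LWY}, $T=\sum_d S^{-1}(h_d)\otimes\xi_d$.

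The rule $\pi(h\tau_d):=h\,R[\xi_d]$ defines a bialgebra map \cite{MajidDoubles}
\begin{equation}\label{eq:pi}
\pi\colon D\to H,\qquad \pi|_H=\id,\qquad(\id\otimes\pi)T=R.
\end{equation}
Indeed, \eqref{eq:T} gives $T(1\otimes h)=\Delta^{\op}(h_{(2)})\,T\,(S^{-1}(h_{(1)})\otimes1)$ and $(\varepsilon\otimes\id)T=(\id\otimes\varepsilon)T=1$. So \eqref{eq:T} expresses the bialgebra operations of $D$ in the basis $h_e\tau_d$, and $R$ satisfies the same identities by \eqref{eq:R}.

\subsection{Reflective centers, Doi--Hopf modules and reflective algebras}\label{sec:defs}
The definitions here are those of \cite{LWY}. Associativity and unit constraints are suppressed, as coherence allows \cite[Section~7.2]{EGNO}.

\smallskip
{\bf Braided module categories.} Let $\cM$ be a left module category over a braided monoidal category $(\cC,c)$. A \emph{braiding} on $\cM$ is a natural automorphism $e_{X,M}$ of $X\act M$ satisfying
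\begin{align}
e_{X\otimes Y,M}&=(X\act e_{Y,M})\,(c_{Y,X}\act M)\,(Y\act e_{X,M})\,(c_{Y,X}^{-1}\act M),\tag{B1}\label{B1}\\
e_{X,Y\act M}&=(c_{Y,X}\act M)\,(Y\act e_{X,M})\,(c_{X,Y}\act M).\tag{B2}\label{B2}
\end{align}

{\bf Reflective centers.} A \emph{reflection} on a single object $M\in\cM$ is an automorphism $e_{X,M}$ of $X\act M$ that is natural in $X$ and satisfies \eqref{B1}. Objects with a reflection, and morphisms commuting with the reflections, form the category $\cE_\cC(\cM)$. The action of $Y\in\cC$ on it is prescribed by \eqref{B2}, and its braiding is given by the reflections. That these rules define a braided module category is part of what we must prove.

\smallskip
{\bf Doi--Hopf modules.} Let $\hH$ be the vector space $H$ with the maps $\varepsilon$ and
\[
\hD(h):=\textstyle\sum_{i,j}t_jh_{(1)}t_i\otimes h_{(2)}s_iS^{-1}(s_j),\qquad \ell\rightharpoonup h:=\ell_{(2)}hS^{-1}(\ell_{(1)}).
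\]
Clearly $\rightharpoonup$ is a left action of $H$, and $\varepsilon$ is $H$-linear for it. An object of $\DHA$ is an $A$-module $M$ with a linear map $\varphi\colon M\to\hH\otimes M$, $m\mapsto m_{-1}\otimes m_0$, such that
\begin{equation}\label{eq:DH}
\varphi(am)=(a_{[-1]}\rightharpoonup m_{-1})\otimes a_{[0]}m_0,\qquad(\id\otimes\varphi)\varphi=(\hD\otimes\id)\varphi,\qquad(\varepsilon\otimes\id)\varphi=\id.
\end{equation}
Morphisms are $A$-linear maps commuting with $\varphi$.

\smallskip
{\bf Reflective algebras.} For $\xi,\zeta\in H^*$, put $\xi\bullet\zeta:=(\zeta\otimes\xi)\hD$ and $(\xi\leftharpoonup\ell)(h):=\xi(\ell\rightharpoonup h)$. Then $R_H(A)=A\rtimes_H(\hH^*)^{\op}$ is the vector space $A\otimes H^*$ with the product
\begin{equation}\label{eq:product}
(a\otimes\xi)(b\otimes\zeta):=ab_{[0]}\otimes\big((\xi\leftharpoonup b_{[-1]})\bullet\zeta\big).
\end{equation}
We assume neither that this product is associative nor that $\hH$ is a module coalgebra. Both facts will come from Theorem~\ref{thm:embed}.

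\section{Reflections as elements of algebras}\label{sec:elements}

In this section, we write a reflection as one element $K$ subject to two equations. We then solve these equations for the products of the coefficients of $K$.

\begin{definition}\label{def:refl}
Let $f\colon A\to Q$ be an algebra map, and write $a$ for $f(a)$. An \emph{$A$-reflection in $Q$} is an invertible element $K\in H\otimes Q$ such that
\begin{align}
K\delta(a)&=\delta(a)K\quad\text{for all }a\in A,\tag{K1}\label{K1}\\
K_{23}R_{21}K_{13}&=(\Delta\otimes\id)(K)\,R_{21}.\tag{K2}\label{K2}
\end{align}
A left $H$-comodule algebra $(Q,\delta_Q)$ is \emph{quasitriangular}, with \emph{quantum $K$-matrix} $K$, if $K$ is a $Q$-reflection in $Q$ and
\begin{equation}\tag{K3}\label{K3}
(\id\otimes\delta_Q)K=R_{21}K_{13}R_{12}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:dict}
Reflections on an $A$-module $M$ correspond bijectively to $A$-reflections $K$ in $\End_\Bbbk(M)$, with $e_{X,M}$ the action of $K$ on $X\otimes M$. The right side of \eqref{B2} is then the action of $R_{21}K_{13}R_{12}$ on $X\otimes Y\otimes M$.
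\end{lemma}

\begin{proof}
Let $e_X$ be linear endomorphisms of $X\otimes M$, natural in $X$. Naturality for the maps $H\to X$, $h\mapsto hx$, shows that $e_X$ is the action of the unique $K\in H\otimes\End_\Bbbk(M)$ with $K(1\otimes m)=e_H(1\otimes m)$. Every $K$ arises in this way, and composition corresponds to multiplication. So $e$ is invertible exactly when $K$ is, and $e$ is $A$-linear exactly when \eqref{K1} holds.

Now $c_{Y,X}$ is the flip followed by $R_{21}$, and $c_{X,Y}$ is $R_{12}$ followed by the flip. Hence the right sides of \eqref{B1} and \eqref{B2} are the actions of $K_{23}R_{21}K_{13}R_{21}^{-1}$ and $R_{21}K_{13}R_{12}$. Taking $X=Y=H$ shows that \eqref{B1} is equivalent to \eqref{K2}.
\end{proof}

\begin{lemma}\label{lem:solve}
An element $K=\sum_k g_k\otimes p_k$ of $H\otimes Q$ is an $A$-reflection if and only if, for all $a\in A$,
\begin{equation}\label{eq:solved}
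K(1\otimes a)=\textstyle\sum_k(a_{[-1]}\rightharpoonup g_k)\otimes a_{[0]}p_k,\qquad K_{23}K_{13}=(\hD\otimes\id)K,\qquad K[\varepsilon]=1.
\end{equation}
In that case, the linear map $R_H(A)\to Q$, $a\otimes\xi\mapsto aK[\xi]$, preserves products.
\end{lemma}

\begin{proof}
\emph{First identity.} Its right side is $\delta(a_{[0]})\,K\,(S^{-1}(a_{[-1]})\otimes1)$. It follows from \eqref{K1}, because $1\otimes a=\delta(a_{[0]})(S^{-1}(a_{[-1]})\otimes1)$. Conversely, substituting it into $K\delta(a)=K(1\otimes a_{[0]})(a_{[-1]}\otimes1)$ gives \eqref{K1}.

\emph{Second identity.} Put $\sigma(x\otimes y):=\sum_i t_ix\otimes ys_i$. Applying $S^{-1}\otimes\id$ to $RR^{-1}=R^{-1}R=1$ shows that $\sigma$ has the inverse $x\otimes y\mapsto\sum_j t_jx\otimes yS^{-1}(s_j)$. By inspection,
\[
(\sigma\otimes\id)(K_{23}K_{13})=K_{23}R_{21}K_{13},\qquad \sigma(\hD(h))=\Delta(h)R_{21}.
\]
So $\sigma\otimes\id$ turns the second identity into \eqref{K2}, and the two are equivalent.

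\emph{Third identity.} Assume \eqref{K2}. Applying $\varepsilon$ to its first leg gives $K(1\otimes K[\varepsilon])=K$, so $K[\varepsilon]=1$ if $K$ is invertible. For the converse, \eqref{K2} and \eqref{eq:flip} give
\[
(\Delta\otimes\id)K=K_{23}W,\qquad(\Delta^{\op}\otimes\id)K=W'K_{13}
\]
for some $W,W'$. On the first two legs, apply $x\otimes y\mapsto yS^{-1}(x)$ to the first equation and $x\otimes y\mapsto S(y)x$ to the second. Both left sides become $1\otimes K[\varepsilon]=1$. The right sides take the forms $KU$ and $U'K$, so $K$ is invertible.

Finally, the first two identities say that $K[\xi]\,b=b_{[0]}K[\xi\leftharpoonup b_{[-1]}]$ and $K[\xi]K[\zeta]=K[\xi\bullet\zeta]$. So the elements $aK[\xi]$ multiply by the rule \eqref{eq:product}.
\end{proof}

\section{Reflective algebras from Drinfeld doubles}\label{sec:embed}

We exhibit one reflection in Section~\ref{sec:model}, and show that it realizes $R_H(A)$ faithfully. In Section~\ref{sec:coact}, we restrict the coproduct of $D$ to this realization.

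\subsection{The embedding}\label{sec:model}
Regard $H\subset D$ as an $H$-comodule algebra via $\Delta$.

\begin{lemma}\label{lem:L}
The element $L:=R_{21}T$ is an $H$-reflection in $D$, and $(\id\otimes\Delta)L=R_{21}L_{13}T_{12}$.
\end{lemma}

\begin{proof}
It is invertible, and $L\Delta(h)=R_{21}\Delta^{\op}(h)T=\Delta(h)L$ by \eqref{eq:T} and \eqref{eq:flip}. By \eqref{eq:R}, we have $(\id\otimes\Delta)R_{21}=R_{21}R_{31}$ and $(\Delta\otimes\id)R_{21}=R_{32}R_{31}$. The first of these gives $(\id\otimes\Delta)L=R_{21}R_{31}T_{13}T_{12}=R_{21}L_{13}T_{12}$. For \eqref{K2}, we compute
\begin{equation}\label{eq:key}
\begin{aligned}
L_{23}R_{21}L_{13}&=R_{32}\,(T_{23}R_{21}R_{31})\,T_{13}=R_{32}R_{31}\,(R_{21}T_{23}T_{13})\\
&=R_{32}R_{31}T_{13}T_{23}R_{21}=(\Delta\otimes\id)(L)\,R_{21}.
\end{aligned}
\end{equation}
The second equality moves $T_{23}$ past $(\id\otimes\Delta)R_{21}$ by \eqref{eq:T}. The third moves $R_{21}$ past $(\Delta^{\op}\otimes\id)T$ by \eqref{eq:flip}.
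\end{proof}

In $R_H(A)$, write $a$ for $a\otimes\varepsilon$ and $\xi$ for $1\otimes\xi$, and put $\Kref:=\sum_d h_d\otimes\xi_d\in H\otimes R_H(A)$.

\begin{theorem}\label{thm:embed}
The following statements hold.
\begin{enumerate}[\upshape (a)]
\item The map
\[
\Phi\colon R_H(A)\to D\otimes A,\qquad a\otimes\xi\mapsto\delta(a)\,(L[\xi]\otimes1),
\]
is injective, preserves products, and sends $1\otimes\varepsilon$ to $1$. So $R_H(A)$ is an associative unital algebra, generated by its subalgebra $A$ and the coefficients of $\Kref$.
\item $\hH$ is a left $H$-module coalgebra.
\item $\Kref$ is an $A$-reflection in $R_H(A)$. For every algebra map $f\colon A\to Q$ and $A$-reflection $K$ in $Q$, a unique algebra map $R_H(A)\to Q$ extends $f$ and sends $\Kref$ to $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Consider the algebra map $\delta\colon A\to D\otimes A$. Since $(\id\otimes\delta)\delta(a)=\Delta(a_{[-1]})\otimes a_{[0]}$, Lemma~\ref{lem:L} shows that $L\otimes1$ is an $A$-reflection in $D\otimes A$. By Lemma~\ref{lem:solve}, $\Phi$ preserves products and $\Phi(a\otimes\varepsilon)=\delta(a)$. Explicitly,
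\[
\Phi(a\otimes\xi)=\textstyle\sum_{i,d}\xi(t_ih_d)\;a_{[-1]}s_i\tau_d\otimes a_{[0]}.
\]
Define a linear map $p\colon D\to H^*$ by $p(h\tau_d):=\varepsilon(h)\xi_d$. Then $(p\otimes\id)\Phi(a\otimes\xi)=\xi\otimes a$, because $\sum_i\varepsilon(s_i)t_i=1$. So $\Phi$ is injective.

(b) Take $A=H$ in (a). The product $\bullet$ is associative with unit $\varepsilon$, so $\hH$ is a coalgebra. For $\ell\in H$, expand the identity $(\xi\zeta)\ell=\xi(\zeta\ell)$ by \eqref{eq:product} and apply $\varepsilon\otimes\id$. This gives
\[
(\xi\bullet\zeta)\leftharpoonup\ell=(\xi\leftharpoonup\ell_{(2)})\bullet(\zeta\leftharpoonup\ell_{(1)}),
\]
which says that $\hD$ is $H$-linear.

(c) We have $(\id\otimes\Phi)\Kref=L\otimes1$ and $\Phi$ is injective, so $\Kref$ satisfies \eqref{eq:solved}. Hence it is an $A$-reflection by Lemma~\ref{lem:solve}. The same lemma provides the algebra map $a\otimes\xi\mapsto f(a)K[\xi]$, which is unique by (a).
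\end{proof}

\subsection{Coactions and quantum $K$-matrices}\label{sec:coact}

\begin{corollary}\label{cor:coact}
Write $K=\Kref$.
\begin{enumerate}[\upshape (a)]
\item $R_H(A)$ is a left $D$-comodule algebra, with coaction $\delta^D$ given by
\[
\delta^D(a)=\delta(a),\qquad(\id\otimes\delta^D)K=R_{21}K_{13}T_{12}.
\]
\item $R_H(A)$ is a quasitriangular left $H$-comodule algebra, with quantum $K$-matrix $K$ and coaction
\[
\dref(a)=\delta(a),\qquad\dref(\xi)=\textstyle\sum_{i,j,d}\xi(t_jh_ds_i)\,s_jt_i\otimes\xi_d.
\]
\item Let $(Q,K')$ be a quasitriangular left $H$-comodule algebra. Every comodule algebra map $f\colon A\to Q$ extends uniquely to a comodule algebra map $R_H(A)\to Q$ sending $K$ to $K'$. In particular, $R_H(\Bbbk)$ is the initial quasitriangular left $H$-comodule algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The algebra $D\otimes A$ is a left $D$-comodule algebra via $\Delta\otimes\id$. This coaction sends $\delta(a)$ to $a_{[-1]}\otimes\delta(a_{[0]})$. By Lemma~\ref{lem:L},
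\[
\Delta(L[\xi])=\textstyle\sum_{j,d,e}\xi(t_jh_eh_d)\,s_j\tau_d\otimes L[\xi_e].
\]
So the image of $\Phi$ is a subcomodule, and the restricted coaction is as stated.

(b) Put $\dref:=(\pi\otimes\id)\delta^D$. By \eqref{eq:pi}, this is a comodule algebra structure that extends $\delta$ and satisfies \eqref{K3}. Taking coefficients in \eqref{K3} gives the formula for $\dref(\xi)$.

By Theorem~\ref{thm:embed}(c), it remains to see that $K$ commutes with each $\dref(\xi)$. Using \eqref{K2}, then \eqref{eq:flip}, then \eqref{K2} with its first two legs exchanged, we get
\[
K_{23}R_{21}K_{13}R_{12}=(\Delta\otimes\id)(K)R_{21}R_{12}=R_{21}(\Delta^{\op}\otimes\id)(K)R_{12}=R_{21}K_{13}R_{12}K_{23}.
\]
This is the quantum reflection equation. Applying $\xi$ to its first leg gives $K\dref(\xi)=\dref(\xi)K$.

(c) Since $f$ is colinear, $K'$ is an $A$-reflection in $Q$. So Theorem~\ref{thm:embed}(c) gives a unique algebra map extending $f$ and sending $K$ to $K'$. It is colinear on $A$ by assumption, and on the coefficients of $K$ because $K$ and $K'$ both satisfy \eqref{K3}.
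\end{proof}

\section{The isomorphisms of braided module categories}\label{sec:main}

We can now read off Theorem~B. The formulas below are those of \cite[Proposition~6.4 and Theorem~6.6]{LWY}.

\begin{theorem}\label{thm:main}
The categories $\cE_{\lmod{H}}(\lmod{A})$, $\DHA$ and $\lmod{R_H(A)}$ are braided left module categories over $\lmod{H}$, and they are isomorphic as such. The isomorphisms preserve the underlying $A$-modules and maps. Explicitly:
\begin{enumerate}[\upshape (a)]
\item The three structures on an object $M$ are related by
\[
e_{X,M}(x\otimes m)=m_{-1}x\otimes m_0=\textstyle\sum_d h_dx\otimes\xi_dm,
\]
and this map is the braiding in each category.
\item For $Y\in\lmod{H}$, the object $Y\act M$ is the $A$-module $Y\otimes M$, equipped respectively with the reflection \eqref{B2}, with
\[
\varphi(y\otimes m)=\textstyle\sum_{i,j}t_jm_{-1}s_i\otimes s_jt_iy\otimes m_0,
\]
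and with
\[
\xi\,(y\otimes m)=\textstyle\sum_{i,j,d}\xi(t_jh_ds_i)\,s_jt_iy\otimes\xi_dm.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
On an $A$-module $M$, each of the following is the same as an $A$-reflection $K$ in $\End_\Bbbk(M)$:
\begin{enumerate}[(i)]
\item a reflection, by Lemma~\ref{lem:dict};
\item a Doi--Hopf structure $\varphi(m)=K(1\otimes m)$, since \eqref{eq:solved} evaluated on $m$ is \eqref{eq:DH};
\item an extension of the $A$-action to $R_H(A)$, with $\xi$ acting as $K[\xi]$, by Theorem~\ref{thm:embed}(c).
\end{enumerate}
In each case, the morphisms are the $A$-linear maps that intertwine all the operators $K[\xi]$. This gives the isomorphisms of categories and the formula in (a).

The coaction $\dref$ makes $\lmod{R_H(A)}$ a module category over $\lmod{H}$. The action of $\Kref$ on $X\otimes M$ is invertible and natural in $X$ and $M$. It is $R_H(A)$-linear by Corollary~\ref{cor:coact}(b). It satisfies \eqref{B1} and \eqref{B2} by \eqref{K2}, \eqref{K3} and Lemma~\ref{lem:dict}. So it is a braiding.

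Finally, $\dref$ extends $\delta$, and by \eqref{K3} the $A$-reflection attached to $Y\act M$ is $R_{21}K_{13}R_{12}$. Read through (i), (ii) and (iii), this element gives the three formulas in (b). So the stated actions and braidings are well defined on all three categories, and the isomorphisms preserve them strictly.
\end{proof}

\begin{remark}
In \cite[Lemma~6.2]{LWY}, the reflections are written using one element of $H\otimes A$. That element should be taken in $H\otimes R_H(A)$, where it is $\Kref$.
\end{remark}

\section{Beyond the finite-dimensional Hopf setting}\label{sec:beyond}

Here we prove Proposition~D. In Section~\ref{sec:general}, a half-braiding takes the place of $T$. In Section~\ref{sec:infinite}, a single Yetter--Drinfeld module does.

\subsection{Arbitrary module categories}\label{sec:general}
Let $\cM$ be a module category over a braided monoidal category $\cC$. We write $XY$ and $XM$ for the tensor product and the action, and we omit identity morphisms. Then \eqref{B1} reads $e_{XY}c_{Y,X}=e_Yc_{Y,X}e_X$. An object of the Drinfeld center $\cZ(\cC)$ is a pair $(V,\gamma)$, where $\gamma_X\colon XV\to VX$ is a natural isomorphism with $\gamma_{XY}=\gamma_X\gamma_Y$.

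\begin{proposition}\label{prop:general}
The rule $(V,\gamma)\act(M,e):=(VM,e')$, with $e'_X:=c_{V,X}e_X\gamma_X$, makes $\cE_\cC(\cM)$ a $\cZ(\cC)$-module category. Its restriction along $Y\mapsto(Y,c_{-,Y})$ is a $\cC$-module category, braided by the reflections.
\end{proposition}

\begin{proof}
Naturality of $c$ with respect to $\gamma_Y$ gives $\gamma_Yc_{Y,X}c_{V,X}=c_{V,X}c_{Y,X}\gamma_Y$. As in \eqref{eq:key},
\begin{align*}
e'_Yc_{Y,X}e'_X&=c_{V,Y}\,e_Y\,(c_{V,X}c_{Y,X}\gamma_Y)\,e_X\gamma_X=c_{V,Y}c_{V,X}\,(e_Yc_{Y,X}e_X)\,\gamma_Y\gamma_X\\
&=c_{V,XY}\,e_{XY}\,c_{Y,X}\,\gamma_{YX}=e'_{XY}c_{Y,X}.
\end{align*}
The second equality commutes morphisms acting on disjoint factors. The third uses \eqref{B1} for $e$, and the fourth uses naturality of $\gamma$. So $e'$ is a reflection.

The rule is functorial, since morphisms of $\cZ(\cC)$ and of $\cE_\cC(\cM)$ commute with each factor of $e'_X$. It is clearly unital. It is associative because $c_{VW,X}=c_{V,X}c_{W,X}$ and $\gamma^{VW}_X=\gamma^W_X\gamma^V_X$.

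After restriction, \eqref{B1} and \eqref{B2} hold by definition. It remains to see that $e_Y$ is a morphism of $\cE_\cC(\cM)$. As in \cite{LWY}, this follows from \eqref{B1} and naturality of $e$:
\[
e_Y\,(c_{Y,X}e_Xc_{X,Y})=e_{XY}c_{Y,X}c_{X,Y}=c_{Y,X}e_{YX}c_{X,Y}=(c_{Y,X}e_Xc_{X,Y})\,e_Y.\qedhere
\]
\end{proof}

\subsection{Infinite-dimensional Hopf algebras}\label{sec:infinite}

\begin{proposition}\label{prop:infinite}
For any quasitriangular Hopf algebra $H$, the space $\hH$ is a left $H$-module coalgebra. Moreover, $\cE_{\lmod{H}}(\lmod{A})\cong\DHA$ as braided module categories, with the formulas of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Replace $H^{\otimes n}\otimes\End_\Bbbk(M)$ by the algebra of right $H^{\otimes n}$-linear endomorphisms of $H^{\otimes n}\otimes M$. Its elements are the sums $\sum_k g_k\otimes p_k$ in which, for each $m\in M$, almost all $p_km$ vanish. Such sums can be multiplied, and linear maps can be applied to their $H$-legs. So Lemma~\ref{lem:dict} and the equivalence in Lemma~\ref{lem:solve} hold with the same proofs. Thus (i) and (ii) in the proof of Theorem~\ref{thm:main} still give an isomorphism of categories. The braided module structure is supplied by Proposition~\ref{prop:general}, and its formulas by Lemma~\ref{lem:dict}.

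For the first claim, take $A=H$ and $M=(H,\rightharpoonup)$, and put $T(x\otimes m):=m_{(2)}x\otimes m_{(1)}$. This operator has the inverse $x\otimes m\mapsto S(m_{(2)})x\otimes m_{(1)}$. Coassociativity gives $(\Delta\otimes\id)T=T_{13}T_{23}$. Both $T\Delta(\ell)$ and $\Delta^{\op}(\ell)T$ send $x\otimes m$ to $\ell_{(2)}m_{(2)}x\otimes(\ell_{(1)}\rightharpoonup m_{(1)})$.

These are the only properties of $T$ used in Lemma~\ref{lem:L} to show that $R_{21}T$ is a reflection. Hence
\[
\varphi(m):=R_{21}T(1\otimes m)=\textstyle\sum_i t_im_{(2)}\otimes(s_i\rightharpoonup m_{(1)})
\]
satisfies \eqref{eq:DH}. Also $(\id\otimes\varepsilon)\varphi=\id$. Applying $\varepsilon$ to the last leg of the second identity in \eqref{eq:DH} therefore gives $\varphi=\hD$. Now \eqref{eq:DH} and $(\id\otimes\varepsilon)\varphi=\id$ say that $\hD$ is $H$-linear, coassociative and counital.
\end{proof}

\end{document}
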